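# A proof of Mallat's consistency conjecture for the scattering transform of stationary processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallat conjectured in 2012 that the full scattering transform of one realization of a stationary Gaussian process with integrable covariance converges in mean square to its expectation. Equivalently, the scattering moments carry all the energy of the process. We prove this in every dimension and for every Parseval filter bank. The proof covers all ergodic Gaussian fields and all square-integrable stationary functions of independent noise. Ergodicity alone is not enough: we construct a bounded mixing field with compactly supported covariance whose scattering moments miss almost all of its energy. Finally, we prove a central limit theorem for modulus scattering coefficients of every order, which answers a question of Liu, Sheu and Wu.

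## 1. Introduction

### 1.1 Setting

A *field* is a jointly measurable, strictly stationary, mean-square continuous random function on $\mathbb R^d$. It is real-valued unless stated otherwise. We write $\|X\|^2=E|X(0)|^2$ and $EX=EX(0)$, and $R_X$ is the covariance function.

A *filter bank* consists of:

- a countable family $(\psi_\lambda)_{\lambda\in\Lambda}$ in $L^1(\mathbb R^d;\mathbb C)$;
- a real $\phi\in L^1$ with $\int\phi=1$, with dilates $\phi_J=2^{-Jd}\phi(2^{-J}\cdot)$;
- sets $\Lambda_0\subset\Lambda_1\subset\cdots$ with union $\Lambda$.

We require that, for all $J$ and $\xi$,
$$|\hat\phi_J(\xi)|^2+\tfrac12\sum_{\lambda\in\Lambda_J}\big(|\hat\psi_\lambda(\xi)|^2+|\hat\psi_\lambda(-\xi)|^2\big)=1. \tag{LP}$$
In particular $\int\psi_\lambda=0$. The wavelet systems of [M] are examples.

For a finite path $p=(\lambda_1,\dots,\lambda_m)$ of length $|p|=m$, define
$$U_\emptyset X=X,\qquad U_{p\lambda}X=|U_pX*\psi_\lambda|,\qquad \bar SX(p)=E\,U_pX,\qquad S_J[p]X=U_pX*\phi_J .$$
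The numbers $\bar SX(p)$ are the *scattering moments*, and $S_J[p]X$ estimates them from one realization. Let $\mathcal P_J$ be the set of finite paths with entries in $\Lambda_J$. The total estimation error and the energy at depth $m$ are
$$\mathcal E_J(X)=\sum_{p\in\mathcal P_J}\|S_J[p]X-\bar SX(p)\|^2,\qquad e_m(X)=\sum_{p\in\Lambda^m}\|U_pX\|^2 .$$

### 1.2 The conjecture and previous results

**Conjecture** (Mallat [M, Section 4]). *If $X$ is Gaussian and $R_X\in L^1$, then $\mathcal E_J(X)\to0$ as $J\to\infty$.*

Each term of $\mathcal E_J$ tends to zero by the ergodic theorem. The difficulty is that energy might escape to longer and longer paths as $J$ grows.

- Mallat [M] proved $\sum_p\bar SX(p)^2\le\|X\|^2$. For admissible wavelets he showed that consistency is equivalent to equality here, and to $e_m(X)\to0$. Consistency was observed numerically for many ergodic processes and textures [M, BM].
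- For a *fixed* window $J$, decay of the energy with depth was proved by Mallat [M] and Waldspurger [W] under conditions on the wavelet. Getter [G] proved it on $L^2(\mathbb R^d)$ for every Parseval bank whose low-pass filter does not vanish at the origin. These results are not uniform in $J$.
- Mallat and Waldspurger [MW] proved energy conservation for an analogous expected transform of finite-dimensional random vectors, using compactness of balls.
- Liu, Sheu and Wu [LSW] proved a central limit theorem for $S_J[p]X$ when $X$ is Gaussian, $d=1$ and $|p|=1$. Their Kolmogorov rate is $O(J^{-1/4+\varepsilon})$, and they left $|p|\ge2$ open. Their earlier work at arbitrary depth [LSW2] replaces the modulus by a square.

Kolstoe's thesis [K], whose full text I have not seen, extends the stationary theory to more general filters. The conjecture of Mallat whose continuity clause is disproved in [GT] is a different, deterministic one. I know of no earlier proof of the conjecture above.

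### 1.3 New results

Call a field a *Gaussian factor* if it has the law of a field of the form
$$X_\zeta(n+x)=\Phi(\zeta_{n+\cdot},x),\qquad n\in\mathbb Z^d,\ x\in[0,1)^d .$$
Here $\Phi$ is measurable, and $(\zeta_n)_{n\in\mathbb Z^d}$ is a stationary centered Gaussian family with values in $\mathbb R^{\mathbb N}$.

Every Gaussian field is a Gaussian factor: let $\zeta_n$ list its centered values at the rational points of $n+[0,1)^d$. Every field that is a measurable translation-equivariant function of a Gaussian factor is again one. The class also contains all fields that are such functions of Poisson or Lévy noise. Indeed, the restrictions of the noise to unit cubes are i.i.d., so they can be generated from i.i.d. Gaussians.

**Theorem 1.** *Fix any filter bank.*

*(a) For every Gaussian factor $X$, $e_m(X)\to0$. If $X$ is also ergodic, then*
$$\sum_p\bar SX(p)^2=\|X\|^2\qquad\text{and}\qquad\lim_{J\to\infty}\mathcal E_J(X)=0 .$$

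*(b) If $X$ is Gaussian with variance $\sigma^2$, then $e_m(X)\le 2\sigma^2/\log(2m+5)$ for all $m\ge1$.*

A Gaussian field with a spectral density is ergodic, so (a) proves the conjecture. It also covers long-range dependence. The bound in (b) is uniform in the dimension, the filters and the spectrum. Applying (a) to $U_\lambda X$ gives $\sum_q\bar SX(\lambda q)^2=\|X*\psi_\lambda\|^2$, so the scattering moments determine the power in every band.

**Theorem 2.** *For every filter bank and every $\varepsilon>0$, there is a nonzero, bounded, centered, mixing field $X$ with compactly supported covariance such that*
$$\sum_p\bar SX(p)^2\le\varepsilon\|X\|^2\qquad\text{and}\qquad \mathcal E_J(X)\ge(1-\varepsilon)\|X\|^2\quad\text{for all }J .$$

So in the conjecture, Gaussianity cannot be replaced by mixing, boundedness and decay of correlations.

For the last result, let $X=EX+\kappa*B$, where $B$ is white noise and $\kappa\in L^2$ is real. This is the general Gaussian field with a spectral density. We do not need (LP) here. We assume only that $\psi_\lambda\in L^1$ has integral $0$ and that the real function $\phi\in L^1\cap L^2$ has integral $1$.

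For a nonempty path put $k_p=\kappa*\psi_{\lambda_1}$, and call $p$ *regular* if $\hat k_p$ is bounded. All nonempty paths are regular if $R_X\in L^1$, and also under the spectral assumptions of [LSW, Theorem 2]. Set
$$F_J(p,t)=2^{Jd/2}\big(S_J[p]X(2^Jt)-\bar SX(p)\big).$$

**Theorem 3.** *(a) For regular paths, the finite-dimensional distributions and covariances of $F_J$ converge to those of a centered Gaussian family. Its covariance has the form*
$$K(p,q)\int\phi(t-y)\phi(t'-y)\,dy ,$$
*and $K(p,p)>0$ whenever $\bar SX(p)>0$.*

*(b) Suppose that $\bar SX(p)>0$, that $\phi$ is bounded, and that $k_p,\psi_{\lambda_2},\dots,\psi_{\lambda_m}$ are all bounded by $C(1+|x|)^{-a}$ with $a>2d$. Then the Kolmogorov distance between the standardized $F_J(p,t)$ and the standard normal law is $O(2^{-Jd/2})$.*

Part (b) is the usual Berry–Esseen rate for a sample of size $2^{Jd}$. It is exponentially smaller than the first-order rate in [LSW], but it is univariate and needs the stated decay.

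## 2. Energy identities

Formulas (1)–(3) are standard [M]. Write $\mathcal WV=(V*\psi_\lambda)_{\lambda\in\Lambda}$ and $\|\mathcal WV\|^2=\sum_\lambda\|V*\psi_\lambda\|^2$.

Let $\mu_V$ be the symmetric measure with $E[V(0)V(x)]=\int e^{ix\cdot\xi}\,d\mu_V$. Integrating (LP) against $\mu_V$, and then letting $J\to\infty$, gives
$$\|V*\phi_J\|^2+\sum_{\lambda\in\Lambda_J}\|V*\psi_\lambda\|^2=\|V\|^2,\qquad \|\mathcal WV\|^2=\|V\|^2-\mu_V(\{0\}). \tag{1}$$
Here $\mu_V(\{0\})\ge(EV)^2$, with equality if $V$ is ergodic. Put $s_m=\sum_{|p|=m}\bar SX(p)^2$. Then
$$e_{m+1}\le e_m-s_m,\quad\text{with equality if $X$ is ergodic.} \tag{2}$$
In particular $e_m$ is nonincreasing and $s_m\to0$.

The modulus is 1-Lipschitz. So for jointly stationary $X$ and $Y$, induction using (1) gives
$$\sum_{|p|=m}\|U_pX-U_pY\|^2\le\|X-Y\|^2. \tag{3}$$
If $X$ and $Y$ also have the same law, expanding the squares gives, for every $A\subset\Lambda^m$,
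$$\sum_{p\in A}E[U_pX(0)\,U_pY(0)]\ \ge\ \sum_{p\in A}\|U_pX\|^2-\tfrac12\|X-Y\|^2. \tag{4}$$

The next proof is Getter's argument [G], transferred to stationary fields.

**Proposition 4.** *For every field, $\mathcal E_J(X)=\|X\|^2-\sum_{p\in\mathcal P_J}\bar SX(p)^2$.*

*Proof.* Let $r_m=\sum_{p\in\Lambda_J^m}\|U_pX\|^2$. By (1),
$$r_m-r_{m+1}=\sum_{p\in\Lambda_J^m}\|S_J[p]X\|^2,$$
so $r_m$ decreases to a limit $r$.

Choose an even, continuous, integrable $\chi\ge0$ with $\chi(0)>0$ and $\hat\chi\le|\hat\phi_J|^2$. A small multiple of a dilated Fejér kernel will do. For $m\ge1$ the fields $U_pX$ are nonnegative. Hence (4), with $Y=X(\cdot+x)$, gives
$$r_m-r_{m+1}\ge\int\chi(x)\sum_{p\in\Lambda_J^m}E[U_pX(0)U_pX(x)]\,dx\ge\int\chi(x)\Big(r-\tfrac12\|X(\cdot+x)-X\|^2\Big)_+dx .$$
The left side tends to $0$. By mean-square continuity, $r=0$.

Thus $\sum_{p\in\mathcal P_J}\|S_J[p]X\|^2=\|X\|^2$. Since $E\,S_J[p]X=\bar SX(p)$, the claim follows. ∎

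## 3. Proof of Theorem 1

If $e_m$ stays large while $s_m\to0$, the nonnegative variables $U_pX(0)$ must be concentrated on rare events. Functions on Gaussian space that are concentrated on rare events are sensitive to small noise. This is the small-set expansion principle familiar from [KKL]. But (3) says that each layer is stable under noise, uniformly in its depth.

Let $X=X_\zeta$, and let $\zeta'$ be an independent copy of $\zeta$. For $0<\rho<1$ put $\zeta^\rho=\rho\zeta+\sqrt{1-\rho^2}\,\zeta'$. We use two facts about square-integrable functions $G$ of $\zeta$. The first is Nelson's hypercontractive inequality [N]:
$$E[G(\zeta)G(\zeta^\rho)]\le\|G\|_{L^{1+\rho}}^2 . \tag{5}$$
The second follows from the Hermite expansion: $E|G(\zeta)-G(\zeta^\rho)|^2\to0$ as $\rho\to1$.

The pair $(X_\zeta,X_{\zeta^\rho})$ is stationary under $\mathbb Z^d$. Translate both members by the same independent vector, uniform in $[0,1)^d$. This gives a jointly stationary pair $(Y,Y')$, each member of which has the law of $X$. By dominated convergence,
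$$\omega(\rho):=\tfrac12\|Y-Y'\|^2=\tfrac12\int_{[0,1)^d}E|X_\zeta(x)-X_{\zeta^\rho}(x)|^2dx\longrightarrow0\qquad(\rho\to1).$$

Let $\theta=(1-\rho)/(1+\rho)$, so that $\frac1{1+\rho}=\theta+\frac{1-\theta}2$. Hölder's inequality gives $\|G\|_{L^{1+\rho}}\le\|G\|_{L^1}^\theta\|G\|_{L^2}^{1-\theta}$.

Apply this and (5) to $G=U_pX_\zeta(x)$, where $|p|=m\ge1$. Since $G\ge0$, its $L^1$ norm is $\bar SX(p)$. Averaging over $x\in[0,1)^d$ gives
$$E[U_pY(0)\,U_pY'(0)]\le\bar SX(p)^{2\theta}\,\|U_pX\|^{2(1-\theta)} .$$
Sum over $p\in\Lambda^m$. Using (4) on the left and Hölder's inequality on the right, we obtain
$$e_m\ \le\ \omega(\rho)+s_m^{\theta}\,e_m^{1-\theta}. \tag{6}$$

**Part (a).** Since $s_m\to0$ and $e_m$ is bounded, (6) gives $\lim e_m\le\omega(\rho)$. Letting $\rho\to1$ gives $\lim e_m=0$. If $X$ is ergodic, (2) telescopes to $\sum_m s_m=\|X\|^2$. Proposition 4 then gives $\mathcal E_J(X)\to0$.

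**Part (b).** For a Gaussian field, $\omega(\rho)=(1-\rho)\sigma^2$. As long as $e_m>0$, (6) reads
$$e_m\big(1-(s_m/e_m)^\theta\big)\le(1-\rho)\sigma^2 .$$
Divide by $1-\rho$ and let $\rho\to1$. This gives $\frac12e_m\log(e_m/s_m)\le\sigma^2$.

Put $y_m=2\sigma^2/e_m$, so that $s_m\ge e_m\exp(-y_m)$. By (2), $y_1\ge2$ and $y_{m+1}\ge y_m+y_m\exp(-y_m)$. Therefore
$$\exp(y_{m+1})\ge\exp(y_m)+y_m\ge\exp(y_m)+2 .$$
Hence $\exp(y_m)\ge\exp(2)+2(m-1)\ge2m+5$. ∎

**Remark.** Suppose (LP) holds only with "$\le$", as for normalized Morlet wavelets. Then (3) and the inequality in (2) still hold, so $e_m\to0$ and (b) remain true. Consistency for ergodic Gaussian factors also remains true. Indeed,
$$\mathcal E_J\le e_m+\sum_{|p|<m}\operatorname{Var}S_J[p]X(0),$$
and the sum tends to $0$ as $J\to\infty$ by the mean ergodic theorem and dominated convergence.

## 4. Proof of Theorem 2

We show that scattering passes the energy of a slowly modulated field on to its envelope, with a delay of at least one layer. We then nest infinitely many modulations along a tree. In this section $|x|$ is the $\ell^1$ norm.

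### 4.1 Separation and modulation

Put $\Delta_m=\sqrt{e_m}$. By (3), $|\Delta_m(X)-\Delta_m(Y)|\le\|X-Y\|$. For a jointly stationary family $\mathbf Y=(Y_\lambda)_{\lambda\in\Lambda}$ of complex fields, set
$$\|\mathbf Y\|^2=\sum_\lambda\|Y_\lambda\|^2,\qquad N_m(\mathbf Y)^2=\sum_\lambda e_m(|Y_\lambda|).$$
Then $N_m$ is 1-Lipschitz and $\Delta_{m+1}(X)=N_m(\mathcal WX)$. Also, $N_m^2$ is additive over families supported on disjoint subsets of $\Lambda$.

Let $A_1,\dots,A_n\subset\Lambda$ be disjoint. Replacing each $\mathbf Y^i$ by $1_{A_i}\mathbf Y^i$ on both sides proves
$$N_m\Big(\sum_i\mathbf Y^i\Big)\ge\Big(\sum_iN_m(\mathbf Y^i)^2\Big)^{1/2}-2\sum_i\|1_{A_i^c}\mathbf Y^i\|. \tag{7}$$

Call a field $h$ *$L$-slow* if $0\le h\le1$ and $\|h(\cdot+x)-h\|^2\le|x|/L$ for all $x$.

**Lemma 5.** *Let $V$ be a centered ergodic Gaussian factor and let $\gamma>0$. There is an $L$ such that, for every $L$-slow $h$ independent of $V$ and every $m\ge0$,*
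$$\|\mathcal W(Vh)-h\,\mathcal WV\|\le\gamma,\qquad \Delta_{m+1}(Vh)\ge\|V\|\,\Delta_m(h)-\gamma .$$

*Proof.* Write $o(1)$ for quantities that tend to $0$ as $L\to\infty$, uniformly in $h$ and $m$.

First let $G$ be any fixed ergodic field independent of $h$. For each $\lambda$,
$$\|(Gh)*\psi_\lambda-h\,(G*\psi_\lambda)\|\le\|G\|\int|\psi_\lambda(y)|\min\big(1,\sqrt{|y|/L}\big)\,dy=o(1). \tag{8}$$
Taking $G=1$ shows that $\|h*\psi_\lambda\|=o(1)$.

Let $G_0=G-EG$. By (1) and ergodicity, $\|\mathcal WG\|=\|G_0\|$. For a finite set $A\subset\Lambda$, (1) and (8) give
$$\|1_{A^c}\mathcal W(G_0h)\|^2\le\|G_0\|^2\|h\|^2-\|1_A\mathcal W(G_0h)\|^2=\|h\|^2\,\|1_{A^c}\mathcal WG\|^2+o(1).$$
We can choose $A$ to make $\|1_{A^c}\mathcal WG\|$ arbitrarily small. Together with (8), this shows that $\mathcal W(G_0h)=h\,\mathcal WG+o(1)$. Hence
$$\mathcal W(Gh)=h\,\mathcal WG+(EG)\,\mathcal Wh+o(1).$$
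With $G=V$, this is the first assertion.

Apply (7) to the two main terms, with the sets $A$ and $A^c$, and again take $A$ large. All the quantities involved are bounded uniformly in $h$ and $m$. We obtain
$$e_{m+1}(Gh)\ge\sum_\lambda e_m(h\,U_\lambda G)+(EG)^2e_{m+1}(h)-o(1). \tag{9}$$
Since $e_m$ is nonincreasing in $m$, it follows that for $m\ge1$
$$e_m(Gh)\ge\sum_\lambda e_m(h\,U_\lambda G)+(EG)^2e_m(h)-o(1). \tag{10}$$
For $m=0$, (10) follows from (1) and independence.

Let $P$ be a finite set of paths that contains $\emptyset$ and is closed under taking prefixes. Add (9) for $G=V$ to the inequalities (10) for $G=U_pV$, $p\in P\setminus\{\emptyset\}$. Each term $e_m(h\,U_pV)$ on the left also occurs on the right. Cancelling these terms leaves
$$e_{m+1}(Vh)\ge\sum_{p\in P}\bar SV(p)^2\,e_m(h)-o(1).$$
By Theorem 1, the sum $\sum_{p\in P}\bar SV(p)^2$ can be made arbitrarily close to $\|V\|^2$. This proves the second assertion. ∎

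### 4.2 The construction

**Parameters.** Fix $0<\epsilon<1/18$. For $k\ge0$ put $\epsilon_k=2^{-k}\epsilon$ and $\delta_k=\epsilon_k^2$. For $k\ge1$ choose an integer $n_k$ so large that the number $\eta_k\in(0,1)$ defined by
$$1-(1-\eta_k\delta_k)^{n_k}=\delta_{k-1} \tag{11}$$
satisfies $\eta_k\le\epsilon_k^2$. The number $a_k=n_k\eta_k\delta_k$ then satisfies
$$\delta_{k-1}\le a_k\le-\log(1-\delta_{k-1})\le\delta_{k-1}(1+\delta_{k-1}),\qquad\text{so}\qquad\prod_{k\ge1}\frac{a_k}{\delta_{k-1}}\le2. \tag{12}$$
Put $\gamma_k=\epsilon_k\sqrt{\delta_{k-1}}/n_k$ for $k\ge1$. Finally put $\eta_0=\frac12$ and $\gamma_0=\epsilon\sqrt{\delta_0}$.

Take the tree with root $o$ in which each vertex at level $k-1$ has $n_k$ children. Write $|u|$ for the level of $u$, and order the vertices breadth-first.

**Carriers.** Attach to each vertex $u$ a length $\ell_u$ and an independent Poisson process $\Pi_u$ of intensity $-\ell_u^{-d}\log(1-\eta_{|u|})$. Let
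$$Z_u(x)=1\{\Pi_u\cap(x+[0,\ell_u]^d)\neq\emptyset\}.$$
This is an ergodic Gaussian factor with a finite range of dependence. It satisfies
$$EZ_u=\eta_{|u|},\qquad P\big(Z_u(x)\ne Z_u(0)\big)\le4\eta_{|u|}|x|/\ell_u .$$

We choose $\ell_u$, a finite set $A_u\subset\Lambda$ and a number $L_u$, one vertex at a time.

1. Take $\ell_u\ge\max(2\ell_{u'},16L_{u'})$, where $u'$ is the preceding vertex, if there is one. Also take $\ell_u$ so large that $\mathcal WZ_u$, restricted to the union of the earlier sets $A_v$, has norm less than $\gamma_{|u|}$. This is possible by (8), because $Z_u$ is $(\ell_u/4)$-slow.
2. Choose a finite $A_u$, disjoint from the earlier sets, with $\|1_{A_u^c}\mathcal WZ_u\|\le\gamma_{|u|}$.
3. Let $L_u$ be given by Lemma 5 for $V=Z_u-\eta_{|u|}$ and $\gamma=\gamma_{|u|}$.

**Envelopes.** We claim that there are $\{0,1\}$-valued fields $Y_u$, jointly stationary with the $Z_u$, with the following properties.

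- **(i)** $Y_v=\max_uZ_uY_u$, where $u$ runs over the children of $v$.
- **(ii)** For each $k$, the fields $Z_u$ with $|u|\le k$ and $Y_u$ with $|u|=k$ are mutually independent.
- **(iii)** $EY_u=\delta_{|u|}$, and $Y_u$ is $L_u$-slow.

This is a recursive tree process in the spirit of [AB]. To build it, first cut the tree at level $n$. Let the $Y_u$ at that level be independent Bernoulli$(\delta_n)$ variables, constant in $x$ and independent of the carriers. Define the $Y_v$ with $|v|<n$ by (i). By (11), $EY_v=\delta_{|v|}$.

Fix $x$ and let $w_v=P(Y_v(x)\neq Y_v(0))/\delta_{|v|}$. For $|v|=k-1$, a union bound over the children gives
$$w_v\le\frac{a_k}{\delta_{k-1}}\max_u\Big(\frac{4|x|}{\ell_u}+w_u\Big).$$
Also $w_u=0$ at level $n$. By (12) and step 1,
$$w_v\le8|x|\sum_{u\text{ after }v}\ell_u^{-1}\le|x|/L_v .$$

This bound is uniform in $n$. Choose a subsequence of $n$ along which all joint finite-dimensional distributions at rational points converge. By the bound, they then converge at all points.

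Stationarity and properties (i)–(iii) are statements about finite-dimensional distributions, so they pass to the limit. The limit fields are mean-square continuous and therefore have measurable versions. This proves the claim.

Define
$$V_u=(Z_u-\eta_{|u|})\,Y_u,\qquad X=V_o=(Z_o-\tfrac12)\,Y_o .$$
The field $X$ is bounded and centered, and $\|X\|=\frac12\sqrt{\delta_0}$. Its covariance is $R_{Z_o}(x)\,E[Y_o(0)Y_o(x)]$, which has compact support.

### 4.3 The energy does not decay

Let $|v|=k-1$, and let $u$ run over the children of $v$. At each point, $S=\sum_uZ_uY_u$ is binomial with mean $a_k$, and $Y_v=\min(S,1)$. Hence
$$\|S-Y_v\|^2\le E[S(S-1)]\le a_k^2 .$$
Moreover $S-\sum_uV_u=\eta_k\sum_uY_u$ has squared norm at most $\eta_ka_k+a_k^2$. Since $a_k\le2\delta_{k-1}$,
$$\Big\|Y_v-\sum_uV_u\Big\|\le2a_k+\sqrt{\eta_ka_k}\le10\,\epsilon_k\sqrt{\delta_{k-1}} . \tag{13}$$

Lemma 5 and step 2 give
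$$\|1_{A_u^c}\mathcal WV_u\|\le2\gamma_k,\qquad\Delta_{m+1}(V_u)\ge\sqrt{\eta_k(1-\eta_k)}\,\Delta_m(Y_u)-\gamma_k .$$
Therefore (7) gives
$$\Delta_{m+1}\Big(\sum_uV_u\Big)\ge\sqrt{\eta_k(1-\eta_k)}\,\Big(\sum_u\Delta_m(Y_u)^2\Big)^{1/2}-5n_k\gamma_k . \tag{14}$$

Let $r(k,m)=\min_{|u|=k}\Delta_m(Y_u)/\sqrt{\delta_k}$, a number in $[0,1]$. Combine (13) and (14), using $n_k\eta_k\delta_k\ge\delta_{k-1}$ and $\sqrt{1-\eta_k}\ge1-\epsilon_k$. The result is
$$r(k-1,m+1)\ge r(k,m)-16\epsilon_k .$$
Since $r(m,0)=1$, we get $r(0,m)\ge1-16\epsilon$ for every $m$. Lemma 5 at the root now gives
$$\Delta_{m+1}(X)\ge\tfrac12\Delta_m(Y_o)-\gamma_0\ge(1-18\epsilon)\|X\|\qquad\text{for all }m .$$

By (2), $\sum_p\bar SX(p)^2\le36\epsilon\|X\|^2$. Taking $36\epsilon\le\varepsilon$ and applying Proposition 4 gives both inequalities of Theorem 2.

### 4.4 Mixing

Let $Q\subset\mathbb R^d$ be finite. We must show that $X|_Q$ and $X|_{Q+t}$ become independent as $|t|\to\infty$.

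Fix $k\ge1$. For $|v|=k$, let $P_v$ be the product of the $Z_u$ along the branch from $o$ to $v$, including $v$ and excluding $o$. Then
$$Y_o=\max_{|v|=k}P_vY_v,\qquad EP_v=\pi_k:=\eta_1\cdots\eta_k .$$
By (12), $n_1\cdots n_k\,\pi_k\delta_k\le2\delta_0\le1$.

Let $H$ be the random set of those $v$ for which $P_v$ is nonzero somewhere on $Q$. Then $P(v\in H)\le|Q|\pi_k$. Define $X'$ like $X$, but replace $Y_v$ by an independent copy for each $v\in H$.

For large $|t|$, the restrictions of $(Z_u)_{|u|\le k}$ to $Q$ and to $Q+t$ are independent. The vector $X|_Q$ is determined by the first restriction and by $(Y_v)_{v\in H}$. Conditionally on these data, $X'|_{Q+t}$ has the unconditional law of $X|_{Q+t}$, by (ii). So $X'|_{Q+t}$ is independent of $X|_Q$.

A union bound over $v$ and over the points of $Q+t$ gives
$$P\big(X'\neq X\text{ somewhere on }Q+t\big)\le n_1\cdots n_k\cdot|Q|\pi_k\cdot|Q|\pi_k\cdot2\delta_k\le2|Q|^2\pi_k .$$
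Since $\pi_k\to0$, the field $X$ is mixing. ∎

## 5. Proof of Theorem 3

We use the Malliavin–Stein method [NP]. Second derivatives of the modulus are singular, so we work only with first derivatives and the ergodic theorem. Below, $\|\cdot\|_2$ is the norm of $L^2(\mathbb R^d)$, and $\check\psi(x)=\psi(-x)$.

Fix a regular path $p$ and a point $t$. Write $k=k_p$ and $\psi_l=\psi_{\lambda_l}$, and put
$$Y_1=k*B,\qquad Y_{l+1}=|Y_l|*\psi_{l+1},\qquad g(x)=2^{-Jd/2}\phi(t-2^{-J}x).$$
Then $F:=F_J(p,t)=\int g\,(|Y_m|-E|Y_m|)$. Note that $\|g\|_2=\|\phi\|_2$, and that $\|g(\cdot+y)-g\|_2\to0$ as $J\to\infty$ for each $y$.

**Step 1: the derivative.** Let $\vartheta_l=\overline{Y_l}/|Y_l|$, with value $0$ where $Y_l=0$. Let $D$ be the Malliavin derivative with respect to $B$. Approximate $|z|$ by $\sqrt{|z|^2+\epsilon}$ and use the closedness of $D$. By induction on $l$, this gives $|Y_l(x)|\in\mathbb D^{1,2}$ and
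$$D|Y_l(x)|=\operatorname{Re}\big(\vartheta_l(x)\,DY_l(x)\big).$$
Moving each convolution onto the weight gives
$$DF=\operatorname{Re}(\check k*b_1),\qquad\text{where}\quad b_m=\vartheta_m\,g,\quad b_l=\vartheta_l\operatorname{Re}(\check\psi_{l+1}*b_{l+1}).$$
In particular $\|DF\|_2$ is bounded by a constant independent of $J$.

**Step 2: the derivative is asymptotically $g$ times a stationary field.** Define $\beta_l$ like $b_l$, with $g$ replaced by $1$. These are bounded complex fields that do not depend on $J$ or $t$.

For $\psi\in L^1$ and any bounded function $\beta$,
$$\|\check\psi*(g\beta)-g\,(\check\psi*\beta)\|_2\le\|\beta\|_\infty\int|\psi(y)|\,\|g(\cdot+y)-g\|_2\,dy\longrightarrow0. \tag{15}$$
By downward induction, $\|b_1-g\beta_1\|_2\to0$ uniformly on the probability space.

Replacing $B$ by $-B$ changes the sign of $Y_1$ and fixes the other $Y_l$. So $\beta_1$ is odd in $B$, and hence centered. It therefore has an integrable spectral density $f_1$. Indeed, the spectral measure of its $n$-th Wiener chaos, $n\ge1$, is the image of an absolutely continuous measure under $(\xi_1,\dots,\xi_n)\mapsto\sum\xi_i$.

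Let $k_n(x)=k(x)\exp(-x\cdot x/n)$. Then $k_n\in L^1$ and $k_n\to k$ in $L^2$. Also $\hat k_n\to\hat k$ boundedly and almost everywhere. Hence
$$\tau_n^2:=\int|\hat k-\hat k_n|^2(-\xi)\,f_1(\xi)\,d\xi\longrightarrow0 .$$
So the fields $\operatorname{Re}(\check k_n*\beta_1)$ converge in norm to a field $\Theta_p$, which is an equivariant function of $B$.

After normalization, $|\hat g|^2$ is an approximate identity as $J\to\infty$. Therefore
$$E\|(\check k-\check k_n)*(g\beta_1)\|_2^2=(2\pi)^{-d}\int|\hat k-\hat k_n|^2(-\xi)\,(|\hat g|^2*f_1)(\xi)\,d\xi\longrightarrow\|\phi\|_2^2\,\tau_n^2 .$$
Apply (15) with $\psi=k_n$. Letting first $J\to\infty$ and then $n\to\infty$ gives
$$E\|DF-g\,\Theta_p\|_2^2\longrightarrow0. \tag{16}$$

**Step 3: the limit.** Now let $F=\sum_i z_iF_J(p_i,t_i)$ be a finite real linear combination. Let $B^\rho=\rho B+\sqrt{1-\rho^2}\,B'$, where $B'$ is an independent copy of $B$.

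Gaussian integration by parts and Mehler's formula [NP, Sections 2.8–2.9] give, for every $C^1$ function $\varphi$ with bounded derivative,
$$E[F\varphi(F)]=E[\varphi'(F)\,\Gamma],\qquad\Gamma=\int_0^1\langle DF(B),DF(B^\rho)\rangle\,d\rho .$$

The pair $(B,B')$ is ergodic. The product of two weights $g$ has the form $2^{-Jd}w(2^{-J}\cdot)$ with $w\in L^1$. So (16), the mean ergodic theorem in $L^1$, and dominated convergence in $\rho$ show that $\Gamma$ converges in $L^1$ to the constant
$$v=\sum_{i,j}z_iz_jK(p_i,p_j)\int\phi(t_i-y)\phi(t_j-y)\,dy,$$
where
$$K(p,q)=\int_0^1E\big[\Theta_p(B)\,\Theta_q(B^\rho)\big]\,d\rho .$$

In particular $\operatorname{Var}F=E\Gamma\to v$. The characteristic function $\chi(s)=Ee^{isF}$ satisfies $|\chi'(s)+sv\chi(s)|\le|s|\,E|\Gamma-v|$. Hence $\chi(s)\to e^{-vs^2/2}$. This proves the convergence in (a).

**Step 4: nondegeneracy.** The function $\rho\mapsto E[\Theta_p(B)\Theta_p(B^\rho)]$ is a power series whose coefficients are the squared norms of the chaos components of $\Theta_p$. So $K(p,p)=0$ forces $\Theta_p=0$.

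By stationarity,
$$E\operatorname{Re}(\beta_{l+1}Y_{l+1})=E\big[|Y_l|\operatorname{Re}(\check\psi_{l+1}*\beta_{l+1})\big]=E\operatorname{Re}(\beta_lY_l).$$
Since $\beta_mY_m=|Y_m|$, it follows that $\bar SX(p)=E\operatorname{Re}(\beta_1Y_1)$.

For real $h\in C_c^\infty$, the same computation with $k_n$, followed by $n\to\infty$, gives
$$E\operatorname{Re}\big(\beta_1\cdot(h*Y_1)\big)=E[\Theta_p\cdot(h*B)] .$$
If $\Theta_p=0$, let $h$ run through an approximate identity. Then $\bar SX(p)=0$. This completes (a).

**Step 5: the rate.** We use a bound of Lachièze-Rey and Peccati [LRP, Theorem 4.2], which builds on Chatterjee [C].

Let $G$ be a centered function of independent variables $\zeta_1,\dots,\zeta_n$, with variance $\sigma^2>0$, and let $\zeta'$ be an independent copy of $\zeta$. Let $\partial_jG$ be $G$ minus its value with $\zeta_j$ replaced by $\zeta_j'$. For $j\notin A$, let $\partial_j^AG$ be the same difference, computed after replacing $\zeta_i$ by $\zeta_i'$ for all $i\in A$. Put
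$$T=\tfrac12\sum_j\sum_{A\not\ni j}w_A\,\partial_jG\,\partial_j^AG,\qquad w_A=\Big[\tbinom n{|A|}(n-|A|)\Big]^{-1}.$$
For each $j$, the weights $w_A$ with $A\not\ni j$ sum to $1$. Define $T'$ in the same way, with $|\partial_j^AG|$ in place of $\partial_j^AG$. Their theorem implies that the Kolmogorov distance from $G/\sigma$ to the standard normal law is at most
$$\sigma^{-2}\big(\sqrt{\operatorname{Var}T}+\sqrt{\operatorname{Var}T'}\big)+\sigma^{-3}\sum_j\|\partial_jG\|_{L^6}^3 .$$

Put $c_j=\|\partial_jG\|_{L^6}$ and $c_{jj}=2c_j$, and put $c_{ij}=\|\partial_i\partial_jG\|_{L^6}$ for $i\ne j$. Resampling the pair $(\zeta_i,\zeta_i')$ changes each of $T$ and $T'$ by at most $\sum_jc_{ij}c_j$ in $L^2$. By the Efron–Stein inequality, the distance is therefore at most
$$2\sigma^{-2}\Big[\sum_i\Big(\sum_jc_{ij}c_j\Big)^2\Big]^{1/2}+\sigma^{-3}\sum_jc_j^3 . \tag{17}$$
This bound extends to countably many variables. Conditioning on finitely many of them does not increase $c_j$ or $c_{ij}$, and the conditional expectations converge in $L^2$.

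Take $G=F_J(p,t)$, and let $\zeta_j$ be the restriction of $B$ to the cube $j+[0,1)^d$. Write $\langle x\rangle=1+|x|$. The decay of $k$ gives $\|\partial_jY_1(x)\|_{L^6}\le C\langle x-j\rangle^{-a}$. The modulus is 1-Lipschitz, and $\langle\cdot\rangle^{-a}*\langle\cdot\rangle^{-a}\le C\langle\cdot\rangle^{-a}$. So the same bound holds for $|Y_m(x)|$. Hence
$$c_j\le C\int|g(x)|\langle x-j\rangle^{-a}dx,\qquad\max_jc_j\le C\|g\|_\infty,\qquad\sum_jc_j^2\le C .$$

In norm, a second difference is at most twice either first difference. Applying this to $|Y_m(x)|$ gives
$$c_{ij}\le C\|g\|_\infty\int\min\big(\langle x-i\rangle^{-a},\langle x-j\rangle^{-a}\big)\,dx\le C\|g\|_\infty\langle i-j\rangle^{d-a}.$$
The last factor is summable over $\mathbb Z^d$ because $a>2d$. By Young's inequality, (17) is at most $C(\sigma^{-2}+\sigma^{-3})\|g\|_\infty$.

By (a), $\sigma^2$ has a positive limit. Since $\|g\|_\infty=2^{-Jd/2}\|\phi\|_\infty$, this proves (b). ∎

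## 6. What remains open

Numerical experiments for wavelets and Gaussian inputs suggest that $\mathcal E_J$ decays exponentially in $J$ [M]. We do not prove this, and we do not know whether the universal rate in Theorem 1(b) is sharp.

## References

- [AB] D. Aldous and A. Bandyopadhyay, *A survey of max-type recursive distributional equations*, Ann. Appl. Probab. 15 (2005).
- [BM] J. Bruna and S. Mallat, *Invariant scattering convolution networks*, IEEE Trans. Pattern Anal. Mach. Intell. 35 (2013).
- [C] S. Chatterjee, *A new method of normal approximation*, Ann. Probab. 36 (2008).
- [G] M. Getter, *Universal admissibility for scattering transforms*, arXiv:2608.18064.
- [GT] M. Getter and S. I. Trapasso, *On Mallat's conjecture for path continuity in nonwindowed wavelet scattering*, arXiv:2612.01627.
- [K] B. Kolstoe, *Generalized scattering transforms: stationarity, inversion, and applications*, PhD thesis, University of Maryland, 2026.
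- [KKL] J. Kahn, G. Kalai and N. Linial, *The influence of variables on Boolean functions*, FOCS 1988.
- [LRP] R. Lachièze-Rey and G. Peccati, *New Kolmogorov bounds for functionals of binomial point processes*, arXiv:1505.04640.
- [LSW] G.-R. Liu, Y.-C. Sheu and H.-T. Wu, *Gaussian approximation for the moving averaged modulus wavelet transform and its variants*, arXiv:2301.01540.
- [LSW2] G.-R. Liu, Y.-C. Sheu and H.-T. Wu, *Asymptotic analysis of higher-order scattering transform of Gaussian processes*, Electron. J. Probab. 27 (2022).
- [M] S. Mallat, *Group invariant scattering*, Comm. Pure Appl. Math. 65 (2012), 1331–1398.
- [MW] S. Mallat and I. Waldspurger, *Deep learning by scattering*, arXiv:1306.5532.
- [N] E. Nelson, *The free Markoff field*, J. Funct. Anal. 12 (1973).
- [NP] I. Nourdin and G. Peccati, *Normal Approximations with Malliavin Calculus*, Cambridge University Press, 2012.
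- [W] I. Waldspurger, *Exponential decay of scattering coefficients*, arXiv:1605.07464.
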